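# The splitting problem for stable cohomology of local rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stable cohomology algebra of every Gorenstein local ring of codimension at least two is the trivial extension of its Ext algebra by a shifted dual. This answers a question of Avramov and Veliche. For an arbitrary singular local ring we show that the torsion in stable cohomology is a nilpotent ideal, compute it as a module, and give a necessary and sufficient condition for splitting. We also give generators and relations for stable cohomology over every Golod ring.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian local ring that is **not regular**. Put $d=\operatorname{depth}R$ and $c=\operatorname{edim}R-d\ge1$, and set
$$E=\operatorname{Ext}_R(k,k),\qquad S=\widehat{\operatorname{Ext}}_R(k,k),\qquad V=\operatorname{Ext}_R(k,R).$$
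Let $I$ be the graded $k$-dual of $E$. By a theorem of Martsinkovsky [AV, 5.1.8], $E$ is a subalgebra of $S$. Set
$$T=\{\sigma\in S: E^{\ge p}\sigma=0\text{ for some }p\}.$$
The notation $T^n$ always means an $n$-fold product. We call $R$ a *hypersurface* if its completion is a regular local ring modulo one element.

### Previous results

The main structure theorems of Avramov and Veliche [AV], and their later refinements, are as follows.

* If $\operatorname{depth}E\ge2$, that is, if $\operatorname{Ext}^1_E(k,E)=0$, then $S=E\oplus T$. If $\widehat R=Q/(f)$ with $(Q,\mathfrak n)$ singular and $f\in\mathfrak n^2$ a non-zero-divisor, then moreover $T$ is an ideal with $T^2=0$ [AV, 7.2].
* Let $R$ be Gorenstein of codimension at least two. Then $S=E\oplus T$ and $T^2=0$, *provided* that $\operatorname{depth}E\ge2$ or that $E$ has a normal non-zero-divisor of positive degree [AV, 9.2]. Ferraro [Fe1] proved $S\cong E\ltimes\Sigma^{1-d}I$, again assuming $\operatorname{depth}E\ge2$. The related results in [BC, BJO] require a central regular sequence of length two.
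* Among Golod rings, $S$ was computed for hypersurfaces ([Bu]; see [AV, 8.4]) and for rings with $\mathfrak m^2=0$ [AV, §10]. For finite-dimensional algebras, [CW] expresses $S$ through the cohomology of a dg Leavitt algebra.

Some Gorenstein rings satisfy neither hypothesis of [AV, 9.2]; see [AV, 9.13]. Question 9.3 of [AV] asks whether $S$ nevertheless splits for every Gorenstein ring of codimension at least two. I know of no earlier answer. (An unpublished 2013 manuscript of Avramov, Ferraro and Iyengar on stable cohomology is cited in [Fe2]. It predates [Fe1], and I have not seen it.)

### New results

The first theorem answers that question, with no hypothesis on $E$.

**Theorem A.** *Suppose that $R$ is not a hypersurface.*

1. *If $R$ is Gorenstein, then $S=E\oplus T$ and $T^2=0$. As graded algebras,*
$$S\cong E\ltimes\Sigma^{1-d}I.$$
2. *More generally, $S=E\oplus T$ and $T^2=0$ whenever $\widehat R\cong Q/J$, where $(Q,\mathfrak n)$ is any noetherian local ring, $0\ne J\subseteq\mathfrak n^2$, and $\operatorname{RHom}_Q(\widehat R,Q)$ is isomorphic to a shift of $\widehat R$.*

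The second theorem applies to all singular rings. Let $W\subseteq V$ be the image of the map induced by multiplication,
$$\mu\colon\operatorname{Ext}_R(k,\mathfrak m\otimes_R^{\mathbf L}\mathfrak m)\longrightarrow\operatorname{Ext}_R(k,R).$$

**Theorem B.**

1. *$T$ is a two-sided ideal of $S$, and $T^c=0$. If $\mathfrak m^{s+1}=0$, then also $T^s=0$.*
2. *$T\cong\Sigma W\otimes_kI$ as graded left $E$-modules, with $E$ acting on $I$.*
3. *The left $E$-submodule $E\subseteq S$ has a graded complement if and only if $\mu$ is surjective. In that case the complement is $T$.*

Golod rings lie at the opposite extreme from Theorem A. For such a ring, the subalgebra of $E$ generated by the part $\pi^{\ge2}$ of the homotopy Lie algebra is free on finitely many homogeneous elements $y_1,\dots,y_r$; see §6.

**Theorem C.** *If $R$ is Golod, then $T=0$, $\operatorname{Ext}_E(k,S)=0$, and $E$ is not a direct summand of the graded left $E$-module $S$. Moreover,*
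$$S\cong\big(E*_kk\langle z_1,\dots,z_r\rangle\big)\Big/\Big(y_iz_j-\delta_{ij},\ \sum_i z_iy_i-1\Big),\qquad |z_i|=-|y_i|.$$

Splitting does not force $T^2=0$, and the bound $T^s=0$ is sharp.

**Theorem D.** *For every field $k$ and every $n\ge1$ there is an artinian local $k$-algebra with $\mathfrak m^{n+2}=0$, $S=E\oplus T$, and $T^n\ne0$.*

Takahashi [Ta] showed that a complete Gorenstein ring is a hypersurface if the first or second syzygy of $k$ is decomposable. We extend this to all syzygies.

**Corollary E.** *If $\mu$ is surjective, then every syzygy $\Omega^nk$ is indecomposable. This holds in particular when $R$ is Gorenstein and not a hypersurface.*

The idea behind Theorem A is to replace a central regular sequence by two elements, one acting on the left and one on the right. The two actions commute automatically, and the Poincaré–Birkhoff–Witt theorem supplies the regularity.

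## 2. Preliminaries

Modules over $E$ are graded, with $(\Sigma M)^n=M^{n+1}$. Unadorned $\operatorname{Hom}$ and $\otimes$ are over $R$, and $\mathsf D(R)$ is the derived category.

Let $X,Y$ be complexes of finite free modules that vanish in low homological degrees. A homogeneous map $X\to Y$ is *bounded* if it vanishes on $X_j$ for $j\gg0$. The quotient of $\operatorname{Hom}(X,Y)$ by the bounded maps is denoted $\widehat{\operatorname{Hom}}(X,Y)$. Composition passes to these quotients.

Let $\varepsilon\colon F\to k$ be the minimal free resolution, with $F_0=R$. Let $A=\operatorname{Hom}(F,F)$, with differential $D$, and let $\bar A$ be the ideal of bounded maps. Then
$$E=H(A),\qquad S=H(A/\bar A),\qquad B:=H(\bar A).$$
The map $[\alpha]\mapsto\varepsilon\alpha$ identifies $E^p$ with $\operatorname{Hom}(F_p,k)$.

An element of a left $E$-module $M$ is *torsion* if some $E^{\ge p}$ kills it. The *socle* $\operatorname{soc}M$ consists of the elements killed by $E^{\ge1}$. The socle of $I$ is $I^0=k$, and we denote its generator by $1$.

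We use three known facts.

**(F1)** [AV, 2.1, 5.1.8] There is an exact sequence of $E$-bimodules
$$0\to E\to S\xrightarrow{\ \eth\ }\Sigma B\to0,\qquad \eth[f]=[Df].$$

**(F2)** [AV, 1.3.3, 6.1, 7.3] The natural map $\operatorname{Hom}(F,R)\otimes F\to\bar A$ is an isomorphism. It induces isomorphisms of left $E$-modules
$$B\cong V\otimes_k\operatorname{Tor}^R(k,k)\cong V\otimes_kI,$$
with $E$ acting on the second factor. In particular, $B$ is torsion, and the inclusion $\operatorname{Hom}(F,F_0)\subseteq\bar A$ identifies $V$ with $\operatorname{soc}B$.

**(F3)** [AV, §5.1], [Av2, Ch. 10] The algebra $E$ is the enveloping algebra of a graded Lie algebra $\pi$, functorially for surjections of local rings. For any totally ordered homogeneous basis of $\pi$, the ordered monomials, with exponent at most one on odd elements, form a basis of $E$ (PBW). If $\widehat R=P/\mathfrak a$ is a minimal Cohen presentation, then $\dim_k\pi^2$ is the minimal number of generators of $\mathfrak a$.

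Thus $\pi^2\neq0$, and $\dim_k\pi^2\ge2$ unless $R$ is a hypersurface. Every nonzero $\vartheta\in\pi^2$ is a non-zero-divisor on both sides of $E$. Hence $E\cap T=0$ and, by duality, $\vartheta I=I$.

A left $E$-module complement of $E$ in $S$ is isomorphic to $\Sigma B$, so it is torsion. It is therefore contained in $T$, and so equals $T$. This is [AV, 7.2(2)].

Call a left $E$-module *cofree* if it is isomorphic to $Y\otimes_kI$ for some graded vector space $Y$.

**Lemma 2.1.** *A nonzero torsion module has nonzero socle. A cofree submodule of a torsion module is a direct summand.*

*Proof.* If $x\ne0$ is homogeneous and torsion, then the top nonzero component of $Ex$ lies in the socle.

Each $E^p$ is finite-dimensional, so $Y\otimes_kI$ is the torsion submodule of the graded coinduced module $\operatorname{Hom}_k(E,Y)$. Hence $\operatorname{Hom}_E(M,Y\otimes_kI)\cong\operatorname{Hom}_k(M,Y)$, naturally in torsion modules $M$. Thus $Y\otimes_kI$ is injective in the category of torsion modules. ∎

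## 3. Proof of Theorem A

**Lemma 3.1.** *Suppose that $R$ is not a hypersurface, and let $0\ne\vartheta\in\pi^2$. For every $n\ge1$, the left module $E/E\vartheta^n$ has no nonzero torsion element.*

*Proof.* Choose $\eta\in\pi^2$ linearly independent of $\vartheta$. Order a homogeneous basis of $\pi$ so that $\eta$ is first and $\vartheta$ is last. The PBW basis consists of the elements $\eta^iw\vartheta^j$, where $w$ is an ordered monomial in the remaining basis elements. Those with $j\ge n$ span $E\vartheta^n$, so those with $j<n$ give a basis of $E/E\vartheta^n$. Left multiplication by $\eta$ raises $i$ by one. It is therefore injective on the quotient. ∎

Composition makes $V$ a right $E$-module.

**Proposition 3.2.** *Suppose that $R$ is not a hypersurface. Suppose also that there is a nonzero $\vartheta\in\pi^2$ such that each element of $V$ is killed by a power of $\vartheta$. Then $S=E\oplus T$ and $T^2=0$.*

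*Proof.* The right dg $A$-module $\bar A$ is the union of its dg submodules $\operatorname{Hom}(F,F_{\le j})$. The successive quotients are finite sums of shifts of $\operatorname{Hom}(F,R)$, whose cohomology is $V$. By the long exact sequences and passage to the direct limit, each element of $B$ is killed on the right by a power of $\vartheta$.

Let $\sigma\in S$ be homogeneous. By (F1), (F2) and the preceding paragraph, there are $n,p\ge1$ with
$$a:=\sigma\vartheta^n\in E\qquad\text{and}\qquad E^{\ge p}\sigma\subseteq E.$$
Then $E^{\ge p}a\subseteq E\vartheta^n$. By Lemma 3.1, $a=b\vartheta^n$ for some $b\in E$.

Put $\tau=\sigma-b$, so that $\tau\vartheta^n=0$. The set $E^{\ge p}\tau$ lies in $E$ and is killed on the right by the non-zero-divisor $\vartheta^n$. Hence it is zero, and $\tau\in T$. This proves $S=E\oplus T$.

If $\sigma\in T$, then $b\in E\cap T=0$, so $\sigma\vartheta^n=0$. We now finish as in [AV, 9.2]. Since $T\cong\Sigma B$ is cofree, we have $T=\vartheta^nT$. Therefore $\sigma T=\sigma\vartheta^nT=0$. ∎

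*Proof of Theorem A.* (1) Here $V$ is concentrated in degree $d$, so $V\vartheta=0$ for all $\vartheta\in\pi^2$. Proposition 3.2 and (F1) give $S\cong E\ltimes\Sigma B$.

For every singular Gorenstein ring, Ferraro proved that $B\cong\Sigma^{-d}I$ as $E$-bimodules [Fe1, Corollary 3.5 and §§4–5]. This identification does not use his depth hypothesis, and it completes the proof.

(2) Completion does not change $E\subseteq S$ [AV, 5.3.1], so we may assume $R=Q/J$. Up to a shift, $V$ is isomorphic to
$$\operatorname{Ext}_R(k,\operatorname{RHom}_Q(R,Q))\cong\operatorname{Ext}_Q(k,Q).$$
This adjunction is natural in the first argument on $\mathsf D(R)$. Hence the right action of $E$ on $V$ factors through $\rho\colon E\to\operatorname{Ext}_Q(k,k)$.

Change of rings gives an exact sequence
$$0\to E^1\xrightarrow{\rho^1}\operatorname{Ext}^1_Q(k,k)\to\operatorname{Hom}_Q(J,k)\to E^2\xrightarrow{\rho^2}\operatorname{Ext}^2_Q(k,k).$$
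The map $\rho^1$ is bijective because $J\subseteq\mathfrak n^2$. Thus $\ker\rho^2\cong\operatorname{Hom}_Q(J,k)\ne0$. By PBW there is a natural isomorphism $E^2/\pi^2\cong\bigwedge^2E^1$, and likewise for $Q$. Bijectivity of $\rho^1$ therefore forces $\ker\rho^2\subseteq\pi^2$. Apply Proposition 3.2 to a nonzero element of $\ker\rho^2$. ∎

## 4. The torsion is a nilpotent ideal

**Lemma 4.1.** *Let $\sigma\in S^n$ be represented by $f\in A^n$, and choose $q\ge0$ with $(Df)(F)\subseteq F_{<q}$. For every $p\ge q$,*
$$E^p\sigma=0\iff f(F_{p+n})\subseteq\mathfrak mF_p.$$

*Proof.* Represent $a\in E^p$ by a cycle $\alpha\in A^p$. Since $\alpha$ kills $F_{<p}$, we have $D(\alpha f)=\pm\alpha Df=0$. So $a\sigma$ lies in $E$, where it corresponds to
$$F_{p+n}\xrightarrow{f}F_p\xrightarrow{\varepsilon\alpha}k.$$
As $a$ varies, $\varepsilon\alpha$ runs through all of $\operatorname{Hom}(F_p,k)$. ∎

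A representative may be changed in finitely many degrees. Thus a homogeneous class lies in $T$ exactly when it has a representative $f$ with $f(F)\subseteq\mathfrak mF$. In particular, **$T$ is a two-sided ideal**.

*Proof of Theorem B(1).* The argument is a variant of the ghost lemma, which goes back to Kelly [Ke].

Let $\tau_1,\dots,\tau_t\in T$ be homogeneous, with representatives $f_i$ satisfying $f_i(F)\subseteq\mathfrak mF$. Given $n_0$, put $n_i=n_{i-1}-|\tau_i|$. Choose $n_0$ so large that all $n_i>d$ and $(Df_i)(F)\subseteq F_{<n_i}$.

The complex $P^{(i)}=\Sigma^{-n_i}(F/F_{<n_i})$ is the minimal resolution of $\Omega^{n_i}k$. The $f_i$ induce morphisms of complexes
$$g_i\colon P^{(i-1)}\to P^{(i)}\qquad\text{with}\qquad k\otimes g_i=0.$$
Put $f=f_t\cdots f_1$ and $g=g_t\cdots g_1$.

Suppose first that $\mathfrak m^{s+1}=0$ and $t=s$. The image of $H_0(g)$ lies in $\mathfrak m^s\Omega^{n_s}k$. This module is zero because $\Omega^{n_s}k\subseteq\mathfrak mF_{n_s-1}$. Hence $g$ is null-homotopic, and $[f]=0$. Thus $T^s=0$.

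Now let $R$ be arbitrary and $t=c$. Let $K$ be the Koszul complex on a minimal generating set of $\mathfrak m$. Recall that $\mathfrak mH(K)=0$. Recall also that $H_j(K\otimes M)=0$ for $j>c$ whenever $M$ is a finite module of depth at least $d$.

*Step 1: a factorization.* Let $K(j)\subseteq K$ be the subcomplex
$$\cdots\to K_{j+2}\to K_{j+1}\to Z_j(K)\to0.$$
Then $K(0)=K$, and $K(j)/K(j+1)$ is quasi-isomorphic to $\Sigma^jH_j(K)$. Since $H_j(K)\otimes g_{j+1}=0$, the morphism $(K(j)/K(j+1))\otimes g_{j+1}$ vanishes in $\mathsf D(R)$. It follows that $K(j)\otimes g_{j+1}$ factors in $\mathsf D(R)$ through the inclusion of $K(j+1)\otimes P^{(j+1)}$. By induction, $K\otimes g$ factors through the inclusion
$$\gamma\colon K(c)\otimes P^{(c)}\to K\otimes P^{(c)}.$$

*Step 2: $\gamma=0$ in $\mathsf D(R)$.* Put $n=n_c$ and $N=\Omega^nk$. As $n>d$, both $N$ and $\Omega^{n-1}k$ have depth at least $d$. The source of $\gamma$ has homology only in degrees $\ge c$, and its target only in degrees $\le c$. Thus $\gamma$ is determined by $H_c(\gamma)$, which is the natural map
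$$H_c(K)\otimes N\to H_c(K\otimes N).$$

Use the exact sequence $0\to N\to F_{n-1}\to\Omega^{n-1}k\to0$. Since $H_{c+1}(K\otimes\Omega^{n-1}k)=0$, the map $H_c(K\otimes N)\to H_c(K)\otimes F_{n-1}$ is injective. Its composite with $H_c(\gamma)$ is zero because $N\subseteq\mathfrak mF_{n-1}$. Hence $\gamma=0$.

*Step 3: conclusion.* We have shown that $K\otimes g=0$ in $\mathsf D(R)$. Its source is a bounded-below complex of free modules, so it is null-homotopic. Up to shift, $K\otimes g$ agrees with $K\otimes f$ in high degrees. Therefore $K\otimes f$ is a boundary in $\widehat{\operatorname{Hom}}(K\otimes F,K\otimes F)$.

Let $\iota\colon F\to K\otimes F$ be the inclusion. Lift the augmentation $K\otimes F\to k$ to a morphism $\psi\colon K\otimes F\to F$. Then $\psi\iota$ is homotopic to the identity, so in $S$ we have
$$[f]=[\psi\iota f]=[\psi(K\otimes f)\iota]=0.$$
Thus $T^c=0$. ∎

## 5. The module $T$ and the splitting criterion

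Let $j\colon\mathfrak m\to R$ be the inclusion.

**Lemma 5.1.** *A class $v\in V^i$ lies in $W$ if and only if $v=ju$ for some morphism $u\colon\Sigma^{-i}k\to\mathfrak m$ in $\mathsf D(R)$ with $u\otimes^{\mathbf L}k=0$.*

*Proof.* The map $R\otimes^{\mathbf L}k\to k\otimes^{\mathbf L}k$ is a split monomorphism, so $j\otimes^{\mathbf L}k=0$. Multiplication $\mathfrak m\otimes^{\mathbf L}\mathfrak m\to R$ is the composite of $\mathfrak m\otimes^{\mathbf L}j$ with $j$. If $u$ factors through $\mathfrak m\otimes^{\mathbf L}j$, then $u\otimes^{\mathbf L}k=0$.

Conversely, suppose that $u\otimes^{\mathbf L}k=0$. By naturality of $X\to X\otimes^{\mathbf L}k$, the composite of $u$ with $\mathfrak m\to\mathfrak m\otimes^{\mathbf L}k$ is zero. The triangle
$$\mathfrak m\otimes^{\mathbf L}\mathfrak m\to\mathfrak m\to\mathfrak m\otimes^{\mathbf L}k\to$$
then shows that $u$ factors through $\mathfrak m\otimes^{\mathbf L}j$. ∎

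In the next two lemmas we regard $W\subseteq V=\operatorname{soc}B$, and we view $\eth$ as a map $S\to B$ of degree one.

**Lemma 5.2.** $\eth(\operatorname{soc}S)\subseteq W$.

*Proof.* Let $\tau=[f]\in\operatorname{soc}S$ have degree $n$. Then $\eth\tau\in V$. After changing $f$ by a bounded map, we may assume that $v:=Df$ lies in $\operatorname{Hom}(F,F_0)$. Subtracting from $f$ its component $F_n\to F_0$ preserves this condition, so we may also assume that this component is zero.

Lemma 4.1 with $q=1$ now gives $f(F)\subseteq\mathfrak mF$. Moreover $v=ju$, where $u$ is the composite of the homogeneous chain maps
$$F\xrightarrow{\ \bar f\ }F/F_0\xrightarrow{\ \partial_1\ }\mathfrak m.$$
Both $F$ and $F/F_0$ are bounded-below complexes of free modules, and $\bar f\otimes k=0$. Hence $u\otimes^{\mathbf L}k=0$, and Lemma 5.1 applies. ∎

**Lemma 5.3.** *For each homogeneous $w\in W$ there is an $E$-linear map $\lambda$ from a shift of $I$ to $S$ with $\eth\lambda(1)=w$.*

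*Proof.* Put $A'=\operatorname{Hom}(F,\mathfrak mF)$ and $\bar A'=A'\cap\bar A$. These are dg ideals of $A$. Let
$$Z=\ker\big(H(\bar A')\to H(A')\big).$$
The connecting map $H(A'/\bar A')\to\Sigma Z$ is surjective, and its kernel is the image of $H(A')$. The map $H(A')\to E$ is zero because $\varepsilon A'=0$. Hence the natural map $H(A'/\bar A')\to S$ factors through an $E$-linear map
$$\chi\colon\Sigma Z\to S.$$
By naturality of connecting maps, $\eth\chi$ is induced by the inclusion $\bar A'\subseteq\bar A$.

For a complex $X$, consider the natural morphism
$$\Phi(X):=\operatorname{Hom}(F,X)\otimes F\longrightarrow\Psi(X):=\operatorname{Hom}(F,X\otimes F).$$
It is $A$-linear, where $A$ acts from the left through the last factor $F$ on both sides. For $X=\mathfrak m$ it is the inclusion $\bar A'\subseteq A'$.

Let $i=|w|$ and $X=\Sigma^{-i}F$. By Lemma 5.1 there is a morphism of complexes $u\colon X\to\mathfrak m$ such that $ju$ represents $w$ and $u\otimes F=0$ in $\mathsf D(R)$. Since $\operatorname{Hom}(F,-)$ defines a functor on $\mathsf D(R)$, we have $H\Psi(u)=0$. Consequently $H\Phi(u)$ has image in $Z$.

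The quasi-isomorphism $X\to\Sigma^{-i}k$ gives an isomorphism of left $E$-modules
$$H\Phi(X)\cong\Sigma^{-i}E\otimes_k\operatorname{Tor}^R(k,k)\cong\Sigma^{-i}E\otimes_kI,$$
where $E$ acts on the last factor only. The element $1\otimes1$ corresponds to the class of $\mathrm{id}\otimes1$, where $\mathrm{id}\colon F\to X$ is the canonical map of degree $i$. The map $H\Phi(u)$ sends this class to $[u\otimes1]$, whose image in $B$ is $w$. So the restriction of $\chi\circ\Sigma H\Phi(u)$ to the summand $1\otimes I$ is the required $\lambda$. ∎

*Proof of Theorem B(2) and B(3).* Apply Lemma 5.3 to a homogeneous basis of $W$. Since $I$ is torsion, we obtain an $E$-linear map
$$\Lambda\colon\Sigma W\otimes_kI\to T\qquad\text{with}\qquad\eth\Lambda(w\otimes1)=w.$$
It is injective on the socle. By Lemma 2.1 it is injective, and $T=\operatorname{im}\Lambda\oplus M$ for some submodule $M$.

The map $\eth$ is injective on $T$, and it sends $\operatorname{soc}T$ into $W$ by Lemma 5.2. Therefore $\operatorname{soc}T\subseteq\operatorname{im}\Lambda$. Thus $\operatorname{soc}M=0$, so $M=0$. This proves (2).

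It follows that $\eth(T)$ is a cofree submodule of $B$ with socle $W$. By Lemma 2.1 it is a direct summand, and it equals $B$ if and only if $W=\operatorname{soc}B=V$. On the other hand, $\eth(T)=B$ is equivalent to $S=E\oplus T$. Since $T$ is the only possible complement of $E$, this proves (3). ∎

*Proof of Corollary E.* By Theorem B(3), $S=E\oplus T$. Suppose that $\Omega^nk=N\oplus N'$. Its minimal resolution is the direct sum of those of $N$ and $N'$. Projection onto the first summand, extended by zero on $F_{<n}$, is an idempotent $f\in A^0$ with $Df$ bounded.

Write $[f]=a+\tau$ with $a\in k$ and $\tau\in T$. By Lemma 4.1, $f$ acts on $F_p/\mathfrak mF_p\ne0$ as the scalar $a$ for all $p\gg0$. So $a$ is $0$ or $1$, and one of $N,N'$ has finite projective dimension. Over a singular ring, no nonzero quotient of a syzygy of $k$ has finite projective dimension [Av1, Corollary 9]. Hence that summand is zero.

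The last assertion of the corollary follows from Theorems A and B(3). ∎

## 6. Golod rings

Put $e=\operatorname{edim}R$ and $h_i=\dim_kH_i(K)$. The ring $R$ is Golod when
$$\sum_n(\dim_kE^n)t^n=\frac{(1+t)^e}{1-\sum_{i\ge1}h_it^{i+1}}.$$
In that case the enveloping algebra $U$ of $\pi^{\ge2}$ is a free associative algebra [AV, 10.1]. By PBW, $E$ is a free right $U$-module, and $E\otimes_Uk$ has Hilbert series $(1+t)^e$. Comparing series shows that $U$ is free on $r=\sum_{i\ge1}h_i\ge1$ homogeneous elements $y_1,\dots,y_r$.

*Proof of Theorem C.* Apply $E\otimes_U-$ to the free resolution
$$0\to\bigoplus_iUy_i\to U\to k\to0.\tag{6.1}$$
It follows that the map
$$\bigoplus_i\Sigma^{-|y_i|}E\to E,\qquad(a_i)\mapsto\sum_ia_iy_i,\tag{6.2}$$
is injective and has finite-dimensional cokernel.

Representatives of the $y_i$ define a morphism $y\colon F\to G:=\bigoplus_i\Sigma^{|y_i|}F$. Let $C$ be its cone. The map $H\operatorname{Hom}(y,k)$ is (6.2), so $H\operatorname{Hom}(C,k)$ is finite-dimensional. Thus the minimal complex homotopy equivalent to $C$ is bounded.

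Hence $\widehat{\operatorname{Hom}}(X,C)$ is acyclic, and $\widehat{\operatorname{Hom}}(X,y)$ is a quasi-isomorphism, for $X=F$ and $X=G$. So $y$ has a two-sided inverse in $H^0\widehat{\operatorname{Hom}}(G,F)$. Its components $z_i\in S^{-|y_i|}$ satisfy the Leavitt relations
$$y_iz_j=\delta_{ij},\qquad\sum_iz_iy_i=1.\tag{6.3}$$

Let $L$ be the algebra presented in the theorem. We obtain a homomorphism $\varphi\colon L\to S$ extending $E\subseteq S$. In particular, $E$ embeds in $L$. The algebra $L$ has two properties.

**(a)** *For each $x\in L$ there is a $p$ with $E^{\ge p}x\subseteq E$.* The homogeneous elements with this property span a subalgebra containing $E$. It also contains each $z_j$, by (6.3), because $E^{\ge p}\subseteq\sum_iEy_i$ for $p\gg0$.

**(b)** *$1\in L\cdot E^{\ge p}$ for every $p$.* Indeed, iterating (6.3) gives
$$1=\sum z_{i_1}\cdots z_{i_p}\,y_{i_p}\cdots y_{i_1}.$$

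Let $x\in\ker\varphi$. By (a), $E^{\ge p}x\subseteq E\cap\ker\varphi=0$ for some $p$, and then $x=0$ by (b). Next let $\sigma\in S$. Since $B$ is torsion, $E^{\ge p}\sigma\subseteq E$ for some $p$. By (b),
$$\sigma\in\varphi(L)E^{\ge p}\sigma\subseteq\varphi(L).$$
So $\varphi$ is an isomorphism.

Property (b) also gives $T=0$. As $B\ne0$, we have $S\ne E$, so $E$ has no complement in $S$.

Finally, (6.3) shows that $\sigma\mapsto(y_i\sigma)_i$ is a bijection $S\to S^{\oplus r}$. By (6.1), this means $\operatorname{Ext}_U(k,S)=0$. Since $E$ is a free right $U$-module of finite rank, a graded $E$-module has the same depth over $U$ as over $E$ [AV, A.7]. Hence $\operatorname{Ext}_E(k,S)=0$. ∎

## 7. Torsion ideals of large nilpotency index

The following construction was suggested by the cohomology of right-angled Artin groups with group ring coefficients [JM].

Let $\Delta$ be a finite connected flag simplicial complex on the vertices $1,\dots,e$, where $e\ge2$. Set
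$$R=k[x_1,\dots,x_e]\big/\big(x_i^2\text{ for all }i;\ \ x_ix_j\text{ for }\{i,j\}\notin\Delta\big).$$
The squarefree monomials indexed by the faces of $\Delta$ form a basis of $R$, so $\mathfrak m^{\dim\Delta+2}=0$.

**Proposition 7.1.** *For this ring, $S=E\oplus T$, and there is an injective multiplicative linear map $H^{>0}(\Delta;k)\to T$.*

*Proof.* Rings with quadratic monomial relations are Koszul [Fr]. Thus $F_p$ is generated in internal degree $p$, and
$$E=k\langle\xi_1,\dots,\xi_e\rangle\big/\big(\xi_i\xi_j+\xi_j\xi_i:\{i,j\}\text{ an edge}\big).$$

*Step 1: splitting.* The elements $\vartheta_i=\xi_i^2\in\pi^2$ are linearly independent. For an edge $\{i,j\}$, the elements $\vartheta_i$ and $\vartheta_j$ commute. By PBW, $E$ is then a free left module over the polynomial ring $k[\vartheta_i,\vartheta_j]$.

Given $\sigma\in S$, choose $p$ such that $a_i:=\vartheta_i^p\sigma\in E$ for all $i$. For an edge $\{i,j\}$ we have $\vartheta_j^pa_i=\vartheta_i^pa_j$. By freeness there is $b\in E$ with $a_i=\vartheta_i^pb$ and $a_j=\vartheta_j^pb$. Either equation alone determines $b$. As $\Delta$ is connected, the same $b$ serves for all edges. Hence $\vartheta_i^p(\sigma-b)=0$ for all $i$.

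Let $M_i\subseteq S$ consist of the elements killed on the left by a power of $\vartheta_i$, and put $M=\bigcap_iM_i$. We have shown that $S=E+M$. Since $E\cap M_i=0$, it follows that $M_i=M$ for all $i$. Each $M_i$ is stable under $\xi_i$, so $M$ is a left $E$-module complement of $E$. Therefore $S=E\oplus T$.

*Step 2: $\operatorname{Ext}^{>0}_R(\mathfrak m,\mathfrak m)$ embeds in $S$.* The complex $F/F_0$ resolves $\Sigma\mathfrak m$. Extending its endomorphisms by zero on $F_0$ gives a ring homomorphism $\theta\colon\operatorname{Ext}_R(\mathfrak m,\mathfrak m)\to S$. In degree $n\ge1$ it factors as
$$\operatorname{Ext}^n_R(\mathfrak m,\mathfrak m)\xrightarrow{\ \cong\ }H^n\operatorname{Hom}(F,F/F_0)\longrightarrow S^n.$$

We check that the second map is injective. A class in its kernel is represented by some $f\in A$ with $Df\in\operatorname{Hom}(F,F_0)$. The class of $Df$ vanishes in $B$, hence in $V$ by (F2). So $Df=Df_0$ for some $f_0\in\operatorname{Hom}(F,F_0)$. The cycle $f-f_0$ has class zero in $S$, so it is a boundary in $A$ by (F1). Thus $f$ gives a boundary in $\operatorname{Hom}(F,F/F_0)$.

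*Step 3: $H^*(\Delta;k)$ embeds in $\operatorname{Ext}_R(\mathfrak m,\mathfrak m)$.* Let $\mathcal C$ be the category of covariant functors from the poset of nonempty faces of $\Delta$ to $k$-vector spaces. For the constant functor $\underline k$, the Yoneda algebra $\operatorname{Ext}_{\mathcal C}(\underline k,\underline k)$ is the cohomology ring of the nerve of this poset [We]. It is therefore $H^*(\Delta;k)$.

To $N\in\mathcal C$ assign the $\mathbb Z^e$-graded $R$-module $\bigoplus_\alpha N(\alpha)$, with $N(\alpha)$ placed in the degree given by the indicator vector of the face $\alpha$. The element $x_i$ acts by $N(\alpha)\to N(\alpha\cup\{i\})$ when $i\notin\alpha$ and $\alpha\cup\{i\}\in\Delta$, and by zero otherwise.

This functor is exact and sends $\underline k$ to $\mathfrak m$. It has an exact left inverse, which takes the components of a graded module in the degrees of nonempty faces. It therefore embeds the algebra $H^*(\Delta;k)$ in the part of $\operatorname{Ext}_R(\mathfrak m,\mathfrak m)$ of internal degree zero.

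*Step 4: the image lies in $T$.* A class of cohomological degree $n>0$ and internal degree zero is represented by degree-preserving maps $F_{p+n}\to F_p$. Since $F_q$ is generated in degree $q$, their matrix entries lie in $\mathfrak m^n$. By Lemma 4.1, $\theta$ sends this class into $T$. ∎

*Proof of Theorem D.* Let $\Delta$ be the barycentric subdivision of a triangulation of the $n$-torus. It is a connected flag complex of dimension $n$, so $\mathfrak m^{n+2}=0$. There are $n$ classes in $H^1(\Delta;k)$ with nonzero product. Proposition 7.1 gives $S=E\oplus T$ and $T^n\ne0$. ∎
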